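\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\title{On Killing Fields and Bismut Flat Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the theorem of Wang, Yang, and Zheng that every compact Bismut flat manifold is finitely covered by a local Samelson space diffeomorphic to the product of a compact semisimple Lie group and a torus. The proof involves no curvature computation. The torsion is shown to be parallel from the fact that a Killing field preserves its own length, together with the maximum modulus principle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

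A Hermitian manifold $(M^n,g)$ carries exactly one connection which preserves the metric and the complex structure and whose torsion is a $3$-form. This is the Bismut connection $\nabla^b$ (\cite{Bismut}), a basic tool in non-K\"ahler geometry alongside the Chern and Levi-Civita connections. For each of the three, the compact flat manifolds are now known. The Chern case goes back to Boothby \cite{Boothby}, the Levi-Civita case was treated recently by Wang, Yau, and Zheng \cite{WYauZ}, and the Bismut case, which is our subject, is due to Wang, Yang, and Zheng \cite{WYZ}. Their answer is phrased in terms of the following spaces, named after the construction in \cite{Samelson}.

\begin{definition}
A {\bf Samelson space} is a connected, simply-connected Lie group, endowed with a bi-invariant metric and an orthogonal, left invariant, integrable complex structure.
\end{definition}

Such a group splits as $G\times {\mathbb R}^k$, with $G$ compact and semisimple. The inner product on ${\mathbb R}^k$ is arbitrary, so ${\mathbb Z}^k$ below may be any lattice. Write $I(G)$ for the isometry group of $G$.

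\begin{definition}
Given a Samelson space $G\times {\mathbb R}^k$ and a homomorphism $\rho :{\mathbb Z}^k\rightarrow I(G)$, let $\Gamma_{\rho}$ be the group of isometries
$$ (x,y)\mapsto (\rho (t)x,\ y+t), \qquad t\in {\mathbb Z}^k .$$
When these maps are holomorphic, the Hermitian manifold $M_{\rho}=(G\times {\mathbb R}^k)/\Gamma_{\rho}$ is called a {\bf local Samelson space}.
\end{definition}

Our purpose is to give a simple proof of the main result of \cite{WYZ}:

\begin{theorem}[Wang-Yang-Zheng]\label{main}
Every compact Hermitian manifold $(M^n,g)$ with flat Bismut connection has a finite unbranched cover which is a local Samelson space $M_{\rho}$ and is diffeomorphic to $G\times T^k$, where $T^k$ is the $k$-torus.
\end{theorem}

The main difficulty is to show that the torsion is parallel. In \cite{WYZ}, the covariant derivatives of the Chern torsion $T$ are worked out from the structure equations and Bianchi identities of the Chern and Levi-Civita connections. Then $\partial \overline{\partial}|T|^2$ is computed, and a Gauduchon metric is used to conclude. We know of two other routes. Zhao and Zheng \cite{ZZ} obtain parallel torsion under the weaker K\"ahler-like hypothesis, by a longer tensor computation, and the classification in \cite{BPT} builds on their result. Alternatively, as noted in \cite{IS}, one can appeal to the Cartan-Schouten classification \cite{CS} of flat metric connections with skew-symmetric torsion. Its later proofs rest on the list of symmetric spaces or on a holonomy theorem for $3$-forms (see \cite{AF}).

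We use none of these. Instead, we observe that
\begin{center}
{\em a Killing field of type $(1,0)$ has antiholomorphic components in a Bismut parallel frame.}
\end{center}
This follows by polarizing the identity $X\langle X,X\rangle =0$ for Killing fields. The bracket of two parallel fields of type $(1,0)$ is such a Killing field, so the maximum modulus principle makes the structure functions of the frame constant. The treatment of the deck group is shortened as well. One torus in $I(G)$ yields the homomorphism $\rho$ and the diffeomorphism together, and the cover can be taken to be Galois.

Let us indicate what is borrowed. The outline (parallel torsion, then a Lie group, then Bieberbach's theorem) is that of \cite{WYZ}. So is the use of a maximum principle, which goes back to \cite{Boothby}. The antiholomorphicity of the torsion components is one of the formulas derived from the Bianchi identities in \cite[Lemma 9]{WYZ}. Frames of Killing fields were studied by D'Atri and Nickerson \cite{DN}, and identity (\ref{cyclic}) below appears in \cite[\S 2]{AF} in the case where one of the inner products is constant. Brackets of Bismut parallel Killing fields are also used by Moroianu and Perri \cite{MP}, in locally conformally K\"ahler geometry. Taking the closure of the deck group in the isometry group of the compact factor is a device from the structure theory of Cheeger and Gromoll \cite{CG, CG1}. Our contribution is to combine the Killing identity with the isotropy of $T^{1,0}M$, which removes the tensor calculus from the proof.

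The note is organized as follows. Section 2 fixes the notation and lists the classical facts we quote. Section 3 shows that the parallel fields form a Lie algebra, and Section 4 completes the proof of Theorem \ref{main}. Section 5, which is not needed for that proof, adapts the argument to non-compact manifolds.

\section{Preliminaries}

All manifolds are connected. We write $g=\langle \ ,\ \rangle$ and extend it bilinearly over ${\mathbb C}$, so that any two vectors of type $(1,0)$ have zero inner product. The torsion of $\nabla^b$ is denoted by $T^b$. A real or complex vector field $X$ is {\em Killing} if ${\mathcal L}_Xg=0$, that is, if
\begin{equation}\label{killing}
X\langle Y,Z\rangle =\langle [X,Y],Z\rangle +\langle Y,[X,Z]\rangle
\end{equation}
for all $Y$, $Z$. Since ${\mathcal L}_Xg$ is a tensor, it suffices to test this on a frame. Killing fields are closed under brackets and under linear combinations with constant coefficients.

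Apart from elementary Lie theory, we quote four textbook results.

\begin{enumerate}
\item[(A)] (Cartan; see \cite[Chapter 3]{Sharpe}.) Let $L$ be a Lie group with Lie algebra ${\mathfrak g}$. If a ${\mathfrak g}$-valued $1$-form $\theta$ on a simply-connected manifold $N$ satisfies $d\theta (X,Y)=-[\theta (X),\theta (Y)]$, then it is the pullback of the left Maurer-Cartan form under a smooth map $N\rightarrow L$.
\item[(B)] (Weyl; see \cite[Chapter IV]{Knapp}.) A connected Lie group with negative definite Killing form is compact.
\item[(C)] (Myers-Steenrod; see \cite[Chapter VI]{KN}.) The isometries of a compact Riemannian manifold form a compact Lie group acting smoothly.
\item[(D)] (Bieberbach; see \cite[\S 3.2]{Wolf}.) In a discrete cocompact group of isometries of ${\mathbb R}^k$, the translations have finite index and form a lattice of rank $k$.
\end{enumerate}

\section{The Bismut parallel fields}

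In this section $N$ is a simply-connected Bismut flat manifold of complex dimension $n$, and ${\mathfrak g}$ is the space of its real $\nabla^b$-parallel vector fields. By flatness, every tangent vector extends to a unique element of ${\mathfrak g}$. As $g$ and $J$ are parallel, the inner product of two parallel fields is constant, and ${\mathfrak g}^c={\mathfrak g}\otimes {\mathbb C}$ has a basis $e_1,\ldots ,e_n,\overline{e}_1,\ldots ,\overline{e}_n$, with $e_i$ of type $(1,0)$ and $\langle e_i,\overline{e}_j\rangle =\delta_{ij}$.

For $X,Y,Z\in {\mathfrak g}^c$ we have $[X,Y]=-T^b(X,Y)$, so
\begin{equation}\label{skew}
H(X,Y,Z):=\langle [X,Y],Z\rangle \quad \mbox{is totally skew-symmetric.}
\end{equation}
Both sides of (\ref{killing}) therefore vanish on ${\mathfrak g}^c$. In other words, {\em every parallel field is Killing}.

\begin{lemma}\label{antihol}
If $K$ is a Killing field of type $(1,0)$ on $N$ and $W\in {\mathfrak g}^c$, then the function $\langle K,W\rangle$ is antiholomorphic.
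\end{lemma}

\begin{proof}
Taking $X=Y=Z$ in (\ref{killing}) gives $X\langle X,X\rangle =0$ for every Killing field $X$. Polarizing this cubic identity, we get
\begin{equation}\label{cyclic}
X\langle Y,Z\rangle +Y\langle Z,X\rangle +Z\langle X,Y\rangle =0
\end{equation}
for any three Killing fields. Now take $(X,Y,Z)=(e_l,K,W)$. The second term vanishes because $\langle W,e_l\rangle$ is constant. The third vanishes because $e_l$ and $K$ are both of type $(1,0)$. Hence $e_l\langle K,W\rangle =0$ for each $l$.
\end{proof}

\begin{lemma}\label{closed}
If $N$ is the universal cover of a compact Bismut flat manifold $M$, then $[{\mathfrak g},{\mathfrak g}]\subseteq {\mathfrak g}$.
\end{lemma}

\begin{proof}
The field $[e_i,e_j]$ is Killing, and it is of type $(1,0)$ since $J$ is integrable. Thus $H(e_i,e_j,e_k)=0$, and by Lemma \ref{antihol} the map
$$ h:N\rightarrow {\mathbb C}^{n^3}, \qquad h_{ijk}=H(e_i,e_j,\overline{e}_k), $$
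is antiholomorphic. The function $|h|^2=\sum |\langle T^b(e_i,e_j),\overline{e}_k\rangle |^2$ does not depend on the unitary frame. So it descends to $M$, and attains its maximum at some $p\in N$.

This forces $h$ to be constant. Indeed, the antiholomorphic function $f=\sum h_{ijk}\overline{h_{ijk}(p)}$ satisfies $|f|\leq |h(p)|^2=f(p)$. It is constant by the maximum modulus principle, and then $|h-h(p)|^2=|h|^2-|h(p)|^2\leq 0$.

By skew-symmetry and conjugation, all the components of $H$ in the frame $\{ e_i,\overline{e}_i\}$ are constant. So the bracket of two parallel fields is parallel.
\end{proof}

\section{The Samelson spaces and their quotients}

What remains is to integrate ${\mathfrak g}$ and to describe the deck group. The first step is standard.

\begin{lemma}\label{group}
Let $N$ and ${\mathfrak g}$ be as in \S 3, and suppose that $[{\mathfrak g},{\mathfrak g}]\subseteq {\mathfrak g}$. Then there is a holomorphic local isometry $F$ from $N$ to a Samelson space $L$, taking parallel fields to left invariant fields. If $N$ is complete, $F$ is bijective.
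\end{lemma}

\begin{proof}
Let $L$ be the simply-connected Lie group with Lie algebra ${\mathfrak g}$, and extend the inner product and complex structure of ${\mathfrak g}$ to $L$ by left translation. The metric is bi-invariant by (\ref{skew}). The complex structure is integrable because the $e_i$ span a subalgebra.

For a tangent vector $v$ of $N$, let $\theta (v)\in {\mathfrak g}$ be its parallel extension. On parallel fields we have $d\theta (X,Y)=-\theta ([X,Y])=-[\theta (X),\theta (Y)]$. So (A) gives a map $F:N\rightarrow L$ taking each $X\in {\mathfrak g}$ to the corresponding left invariant field, and such a map is a holomorphic local isometry. If $N$ is complete, then $F$ is a covering of the simply-connected space $L$, hence bijective.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Lemmas \ref{closed} and \ref{group}, the universal cover $\widetilde{M}$ is a Samelson space whose Lie algebra is the space ${\mathfrak g}$ of parallel fields. Let ${\mathfrak z}$ be the center of ${\mathfrak g}$. Since each $\operatorname{ad}X$ is skew-symmetric, ${\mathfrak z}^{\perp}$ is an ideal, and its Killing form $\operatorname{tr}\big( (\operatorname{ad}X)^2\big) =-|\operatorname{ad}X|^2$ is negative definite. By (B), we obtain Milnor's splitting \cite{Milnor}: as a Lie group and as a Riemannian manifold, $\widetilde{M}=G\times {\mathbb R}^k$ with $G$ compact and semisimple.

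The deck group $\Gamma$ preserves $g$ and $\nabla^b$, so it acts on ${\mathfrak g}$ by isometric automorphisms. It therefore preserves ${\mathfrak z}$ and ${\mathfrak z}^{\perp}$, which means that $\Gamma \subseteq I(G)\times I({\mathbb R}^k)$. Because $G$ is compact, the induced action of $\Gamma$ on ${\mathbb R}^k$ is properly discontinuous and cocompact. In particular, its kernel is a finite subgroup $A$ of $I(G)$. By (D), the subgroup $\Gamma_1$ of elements acting on ${\mathbb R}^k$ by translations has finite index in $\Gamma$, and these translations form a lattice.

Let $C$ be the closure of the projection of $\Gamma_1$ to $I(G)$. It is a compact Lie group by (C). Denote its identity component by $S$. Translations commute, so all commutators in $\Gamma_1$ lie in $A$, and by continuity so do all commutators in $C$. The commutator map from the connected space $S\times S$ to the finite set $A$ is constant. Hence $S$ is a torus.

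As $C/S$ is finite, the abelian group $\Gamma_2=\Gamma_1\cap (S\times {\mathbb R}^k)$ has finite index in $\Gamma$, and its translation parts again form a lattice. Choose linear coordinates in which this lattice is ${\mathbb Z}^k$, with standard basis $v_1,\ldots ,v_k$. Choose elements $(\exp \xi_i,v_i)\in \Gamma_2$, with $\xi_i$ in the Lie algebra of $S$, and define a homomorphism
$$ \rho :{\mathbb R}^k\rightarrow S, \qquad \rho (y)=\exp (y_1\xi_1+\cdots +y_k\xi_k). $$
The chosen elements generate $\Gamma_{\rho}=\{ (\rho (t),t): t\in {\mathbb Z}^k\}$, which has index at most $|A|$ in $\Gamma_2$. Being deck transformations, its elements are holomorphic. So $M_{\rho}=\widetilde{M}/\Gamma_{\rho}$ is a local Samelson space and a finite unbranched cover of $M$.

Finally, the diffeomorphism $\Psi (x,y)=(\rho (y)x,y)$ of $G\times {\mathbb R}^k$ satisfies
$$ \Psi (x,y+t)=(\rho (t),t)\cdot \Psi (x,y), \qquad t\in {\mathbb Z}^k, $$
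so it induces a diffeomorphism from $G\times T^k$ onto $M_{\rho}$.
\end{proof}

To make the cover Galois, replace $\Gamma_{\rho}$ by the intersection of its finitely many conjugates in $\Gamma$. This only replaces ${\mathbb Z}^k$ by a sublattice, so the same $\rho$ and $\Psi$ still work.

We point out that the diffeomorphism in Theorem \ref{main} concerns a suitably chosen cover, and does not exist for every local Samelson space. For example, let $Q=SU(2)\times SU(2)$ carry a Samelson structure and put $G=Q\times Q$. Let one generator of ${\mathbb Z}^2$ act on $G$ by exchanging the two copies of $Q$, and let the other act trivially. Then $M_{\rho}=(G\times {\mathbb C})/\Gamma_{\rho}$ is a local Samelson space. Its fundamental group acts non-trivially on $\pi_3$, which never happens for the Lie group $G\times T^2$. The construction of the diffeomorphism in \cite{WYZ} requires commuting one-parameter subgroups through the generators of the image of $\rho$. In the proof above they are supplied by the torus $S$.

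\section{The non-compact case}

In Lemma \ref{closed}, compactness served only to produce a maximum of $|h|$. In fact $|h|$ is always constant (compare \cite[Proposition 2.1]{AF}, used for the same purpose in \cite[\S 5]{WYZ}), and the Killing fields show this quickly.

\begin{theorem}\label{noncompact}
Every simply-connected Bismut flat manifold $N$ admits a holomorphic local isometry into a Samelson space, which is bijective if $N$ is complete.
\end{theorem}

\begin{proof}
Let $\{ E_a\}$ be an orthonormal basis of ${\mathfrak g}$. The Levi-Civita connection $\nabla =\nabla^b-\frac{1}{2}T^b$ satisfies $\nabla_{E_b}E_a=\frac{1}{2}[E_b,E_a]$. Bochner's formula for a Killing field $X$ reads $\frac{1}{2}\Delta |X|^2=|\nabla X|^2-\operatorname{Ric}(X,X)$. Applying it to the unit fields $E_a$, we find that the Riemannian scalar curvature is
$$ s=\sum_a|\nabla E_a|^2=\frac{1}{4}\sum_{a,b,c}H(E_a,E_b,E_c)^2=\frac{3}{2}|h|^2 .$$
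Killing fields annihilate $s$ and span each tangent space, so $|h|$ is constant. The proof of Lemma \ref{closed} now works with any point $p$, and Lemma \ref{group} applies.
\end{proof}

This is Theorem 5 of \cite{WYZ}, except that it is stated there with an open embedding in place of a local isometry. Without completeness the map need not be injective, as the universal cover of the flat manifold ${\mathbb C}^{\ast}\times {\mathbb C}$ shows.

\end{document}
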